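\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ev}[1]{\langle #1\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf U-Duality Invariant Cosmology at Order $\alpha'^{\,3}$}
\vskip 1cm
\textbf{Abstract}
\end{center}
\begin{quote}
We determine the cosmological reduction of the eight-derivative action of Type II string theory on a seven-torus, for all 128 scalars including the Ramond--Ramond fields, and exactly in the string coupling. It is an explicit differential operator acting on the $E_8$ Eisenstein series that multiplies $R^4$. There are fourteen possible couplings. The known $O(9,9)$ invariant tree-level action fixes thirteen, and eleven-dimensional covariance fixes the last. The result reproduces the $R^4$ term of M-theory on Kasner backgrounds with no free parameter.
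\end{quote}

\section{Introduction}

String theory adds higher-derivative terms to general relativity, and its dualities tie together couplings that look unrelated in ten dimensions. Both features can be controlled in cosmology, where the fields depend only on time. There the classical NS-NS sector has an $O(d,d,\mathbb{R})$ symmetry \cite{Sen}, and field redefinitions bring its action to a short canonical form \cite{HZ}. Codina, Hohm and Marques computed the first Type II correction, at order $\alpha'^{\,3}$, in this form \cite{CHM}. Their result was later checked with the B-field and extended to the other string theories \cite{Followup}. It holds at tree level and without Ramond--Ramond (RR) fields.

The full theory has the larger U-duality symmetry \cite{HT}, and the function of the moduli that multiplies $R^4$ is known exactly \cite{GG,KP,Eisenstein}. In cosmology, however, the moduli move, and their derivatives contribute at the same order as the curvature. Earlier reductions showed that the exponents of these terms are weights of the duality algebra, and that automorphic coefficients transforming under its compact subgroup are needed \cite{Hidden}. Supersymmetry gives differential equations for the coefficients \cite{BV}, but the nonlinear invariant has not been written down. Recently the complete bosonic tree-level actions in ten dimensions, with about $10^5$ terms each, were obtained in \cite{HILW}, and the eleven-dimensional action in \cite{11d}. These describe boundaries of the moduli space of a torus compactification.

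In this letter we find the cosmological action throughout that moduli space. We compactify on $T^7$, where the U-duality group is $E_8(\mathbb{Z})$, and let the three-dimensional metric and all 128 scalars depend on time. The result, equation (\ref{final}), contains the RR couplings, the loop correction and all instanton corrections. It reduces to the action of \cite{CHM} at weak coupling. We take three facts from the literature:
\begin{enumerate}
\item The local eight-derivative action in three dimensions is built from covariant tensors, and is linear in one function $\E$ and its covariant derivatives. This function obeys (\ref{joseph}) below \cite{BV}, and it is the minimal Eisenstein series of $E_8$ \cite{Eisenstein}.
\item Its tree-level term reduces to the action of \cite{CHM}.
\item Its leading term at large M-theory volume comes from a generally covariant action in eleven dimensions.
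\end{enumerate}
We do not prove U-duality or these statements, but derive the action from them. The problem is overdetermined, so the derivation also tests U-duality on time-dependent backgrounds.

\section{Cosmological Reduction}

We first recall the result of \cite{CHM}, whose normalization of $\alpha'$ we keep. For a diagonal metric with Hubble rates $h^a$, let $p_k=\sum_a (h^a)^k$. Then
\begin{equation}\label{Fc}
t_8t_8R^4+\frac c8\,\epsilon_{10}\epsilon_{10}R^4\simeq-768\,F_c\,,\qquad
F_c=\frac{15c-3}{4}\,p_8-\frac{15c+17}{16}\,p_4^2+2(1-c)\,p_3p_5\,,
\end{equation}
where $\simeq$ denotes equality up to field equations and total derivatives. The tree-level coupling has $c=1$, and the eleven-dimensional one is the same contraction with $c=-1$ \cite{KP,Tseytlin}:
\begin{equation}\label{Fpm}
F_1=3p_8-2p_4^2\,,\qquad F_{-1}=-\tfrac92p_8-\tfrac18p_4^2+4p_3p_5\,.
\end{equation}
We will use $F_1$ as input and $F_{-1}$ only as a check.

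In three dimensions the vectors are dualized, and the scalars form an element $\mathcal V$ of $E_{8(8)}$, defined up to right multiplication by $K=Spin(16)/\mathbb{Z}_2$. We write $\mathfrak e_8=\mathfrak k\oplus\mathfrak p$, with $\mathfrak p$ the spinor $\mathbf{128}$, and choose a Cartan subalgebra $\mathfrak a\subset\mathfrak p$. The roots have $\alpha^2=2$, and we set
\begin{equation}
H_\alpha=[E_\alpha,E_{-\alpha}]\,,\qquad X_\alpha=\tfrac1{\sqrt2}(E_\alpha+E_{-\alpha})\,,\qquad K_\alpha=E_\alpha-E_{-\alpha}\,.
\end{equation}
The 120 elements $X_\alpha$ with $\alpha>0$ complete an orthonormal basis of $\mathfrak a$ to one of $\mathfrak p$, denoted $X_A$. Elements of $\mathfrak e_8$ act on functions of $\mathcal V$ by right multiplication, so the $X_A$ are the covariant derivatives on moduli space. The equations for $\E$ are \cite{BV}
\begin{equation}\label{joseph}
\Gamma_{ijkl}^{AB}\,X_AX_B\,\E=0\,,\qquad X_AX_A\,\E=-240\,\E\,.
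\end{equation}
They fix the $\mathbf{1820}$ and the $\mathbf 1$ in ${\rm Sym}^2\mathfrak p=\mathbf 1+\mathbf{1820}+\mathbf{6435}$.

The quadrics in $\mathbf 1+\mathbf{1820}$ generate the ideal of pure spinors $\Lambda\in\mathfrak p_{\mathbb C}$. A pure spinor is a minimal nilpotent element, so $[\Lambda,[\Lambda,U]]=-2(\Lambda\cdot U)\Lambda$. For $U,V\in\mathfrak a$ this gives
\begin{equation}\label{pure}
\sum_{\alpha>0}(\alpha\cdot U)(\alpha\cdot V)\,\Lambda_\alpha^2=-2(\Lambda\cdot U)(\Lambda\cdot V)\,,
\end{equation}
where $\Lambda_\alpha=\Lambda\cdot X_\alpha$. By (\ref{joseph}), the corresponding relation for derivatives holds up to a multiple of $(U\cdot V)\E$. Taking the trace over $\mathfrak a$ fixes the multiple:
\begin{equation}\label{quad}
\sum_{\alpha>0}(\alpha\cdot U)(\alpha\cdot V)\,X_\alpha^2\,\E=-\big(2\,UV+60\,U\cdot V\big)\,\E\,.
\end{equation}

We take the Einstein frame metric to be $-N^2dt^2+g_{ab}(t)dx^adx^b$, and denote the eigenvalues of $\frac12g^{-1}\dot g$ by $\frac\nu2\pm\sigma$. The scalar velocity $P$ is the projection of $\mathcal V^{-1}\dot{\mathcal V}$ to $\mathfrak p$, and $Q=P\cdot P$. The reduced action is
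\begin{equation}\label{action}
S=\int dt\,\sqrt g\,\Big[\frac1N\Big(Q+2\sigma^2-\frac{\nu^2}2\Big)-\frac{\alpha'^{\,3}}{2^7N^7}\,\Lop\,\E\Big]\,,
\end{equation}
where $\Lop$ is the differential operator to be found.

We bring $\Lop$ to a minimal form by the method of \cite{HZ}. In the gauge $N=\sqrt g$ the two-derivative equations say that all velocities are covariantly constant and that $\nu^2=2Q+4\sigma^2$. Field redefinitions therefore remove all derivatives of velocities. By rotation invariance the traceless part of $g^{-1}\dot g$ then enters only through $\sigma^2$, which the constraint eliminates. Finally, for any covariant operator $u$, the time derivative of $g^{-3}u\E$ gives
\begin{equation}\label{ibp}
6\nu\;u\,\E\simeq P\,u\,\E\,,
\end{equation}
where $P$ acts as a derivative. Thus $\Lop$ is a $K$-covariant operator that is polynomial of degree eight in $P$ alone. We keep $\nu$ as shorthand for $P/6$ acting last. Since $P$ can be rotated into $\mathfrak a$, it is enough to specify $\Lop$ there.

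Two terms in the asymptotic expansions of $\E$ will be needed \cite{Eisenstein}. Each is an exponential $e^{\lambda\cdot\varphi}$ of the Cartan moduli $\varphi\in\mathfrak a$ and solves (\ref{joseph}) by itself. On such a term and for $P\in\mathfrak a$, the operator $\Lop$ acts as multiplication by a polynomial $\ev\Lop$, with $\nu=\lambda\cdot P/6$. This polynomial is the value of the Lagrangian on the complex Kasner solutions for which the eight-derivative density is constant in time. Field redefinitions and total derivatives do not change that value, so it can be compared directly with (\ref{Fc}).

The tree-level term is $2\zeta(3)e^{-12\phi_3}$, with $\phi_3$ the three-dimensional dilaton. In terms of string frame rates,
\begin{equation}
P=(y^1,\dots,y^8)=(h^1,\dots,h^7,-2\dot\phi_3)\,,\qquad \nu=y^8\,.
\end{equation}
The roots are $\pm y^i\pm y^j$ and $\frac12(\pm y^1\pm\dots\pm y^8)$, the latter with fixed chirality. Comparing with \cite{CHM}, the normalization in (\ref{action}) is such that $\ev\Lop=F_1$.

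The M-theory term is proportional to the sixth power of the volume of $T^8$. Let $z^1,\dots,z^8$ be the eleven-dimensional rates of this torus, and put
\begin{equation}
z^9=-(z^1+\dots+z^8)\,,\qquad \nu=-z^9\,.
\end{equation}
The roots are $z^i-z^j$ and $\pm(z^i+z^j+z^k)$, with distinct indices from 1 to 9.

We write $y_k$ and $z_k$ for the power sums of these variables, so that $y_2=z_2=Q$. In both frames the two external directions have rates $-\frac\nu2\pm\sigma$, with sum $-\nu$ and product $Q/2$. The full power sums are therefore $p_k=z_k+\delta_k$ in eleven dimensions, and $p_k=y_k+\delta_k$ for even $k$ in ten, where
\begin{equation}\label{delta}
\begin{aligned}
\delta_3&=\tfrac32\nu Q\,,&\delta_4&=-2\nu^2Q+\tfrac12Q^2\,,\\
\delta_5&=\tfrac52\nu^3Q-\tfrac54\nu Q^2\,,\qquad&\delta_8&=-4\nu^6Q+5\nu^4Q^2-2\nu^2Q^3+\tfrac18Q^4\,.
\end{aligned}
\end{equation}
In eleven dimensions $p_1=p_2=0$. Covariance then requires $\ev\Lop$ to be a combination of $p_8$, $p_4^2$ and $p_3p_5$. In particular, it contains no term $\nu z_7$.

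\section{Classification of Couplings}

We now show that there are at most fourteen independent operators $\Lop$. By (\ref{joseph}), an operator of order $n$ is determined, up to lower orders, by its symbol on pure spinors. The symbol is a $Spin(16)$ invariant of degree eight in $P$ and degree $n$ in $\Lambda$. Let $d_n$ be the number of such invariants. An element of the center flips the signs of $P$ and $\Lambda$, so $n$ is even. We use the Chevalley restriction theorem \cite{Helgason} and the degrees $2,8,12,\dots$ and $2,6,8,\dots$ of the basic invariants of $E_8$ and $E_7$. This gives $d_0=2$ at once.

For $n=2$ we take $P\in\mathfrak a$. The elements $e^{\pi K_\gamma}$ fix $\mathfrak a$ and multiply $X_\alpha$ by $(-1)^{\alpha\cdot\gamma}$. These signs distinguish all positive roots. An invariant quadratic form is therefore
\begin{equation}
C(\Lambda_{\mathfrak a},\Lambda_{\mathfrak a})+\sum_{\alpha>0}f_\alpha\Lambda_\alpha^2\,,
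\end{equation}
with $C$ and $f_\alpha$ polynomial in $P$. On the wall $\alpha\cdot P=0$, the generator $K_\alpha$ fixes $P$ and rotates $X_\alpha$ into $H_\alpha/\sqrt2$. Hence $f_\alpha=\frac12C(\alpha,\alpha)$ there. Eliminating the first term with (\ref{pure}) replaces $f_\alpha$ by $f_\alpha-\frac12C(\alpha,\alpha)$, which vanishes on the wall.

The Weyl group relates all these coefficients. Each is even in $\alpha\cdot P$ and invariant under the Weyl group of the $E_7$ orthogonal to $\alpha$. It is thus $(\alpha\cdot P)^2$ times a sextic in $(\alpha\cdot P)^2$ and the $E_7$ invariants of degrees two and six. There are five such sextics, so $d_2\le5$.

For $n\ge4$ we fix $\Lambda$ instead. Its stabilizer is $SL(8)\ltimes\wedge^2\mathbb C^8$, and $P$ decomposes into forms $\pi_0,\pi_2,\dots,\pi_8$ on $\mathbb C^8$, with $\pi_0=P\cdot\Lambda$. For $\pi_0\ne0$ the unipotent factor can be used to set $\pi_2=0$. The invariant is therefore determined by an $SL(8)$ invariant polynomial in the remaining forms. If a monomial has degree $n_j$ in $\pi_j$, rescaling $\Lambda$ with the center of $GL(8)$ gives
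\begin{equation}
8-n=n_4+\tfrac32n_6+2n_8\,.
\end{equation}
This excludes $n>8$. The invariants of $\pi_4$ alone have the degrees of $E_7$. Omitting powers of $\pi_0$, the candidates are
\begin{equation}
n=8:\ \ 1\,;\qquad n=6:\ \ \pi_4^2,\ \pi_8\,;\qquad n=4:\ \ (\pi_4^2)^2,\ \pi_4^2\pi_8,\ \pi_8^2,\ \pi_4\pi_6^2\,,
\end{equation}
each with a unique contraction. The total is at most $2+5+4+2+1=14$.

To exhibit fourteen operators we define
\begin{equation}\label{ops}
\Omega_k=\big(X_A\cdot{\rm ad}_P^{\,k}X_B\big)\,X_AX_B\,,\qquad I_8=\tfrac12{\rm Tr}_{\mathbf{248}}\,{\rm ad}_P^{\,8}\,,\qquad \J=\frac18\frac{\partial I_8}{\partial P^A}X_A\,.
\end{equation}
For $P\in\mathfrak a$ these are sums over positive roots,
\begin{equation}
\Omega_k=\sum_{\alpha>0}(\alpha\cdot P)^kX_\alpha^2\,,\qquad I_8=\sum_{\alpha>0}(\alpha\cdot P)^8\,,\qquad \J=\sum_{\alpha>0}(\alpha\cdot P)^7H_\alpha\,.
\end{equation}
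Our list is
\begin{equation}\label{basis}
I_8\,,\quad\nu\J\,,\quad\Omega_8\,,\quad\Omega_4^2\,,\quad\{Q,\nu^2\}\,\Omega_6\,,\quad\{Q^2,\nu^2Q,\nu^4\}\,\Omega_4\,,\quad\nu^{2j}Q^{4-j}\ \ (0\le j\le4)\,.
\end{equation}
We will see below that these are linearly independent, and hence a basis.

\section{Duality Invariant Action}

We evaluate (\ref{basis}) on an exponential by the Harish-Chandra projection \cite{Helgason}. A factor of $\mathfrak k$ on the far right gives zero. On the far left, $E_\alpha$ with $\alpha>0$ gives zero, and $H_\alpha$ gives $\alpha\cdot\lambda$. Since $\sqrt2X_\alpha=2E_\alpha-K_\alpha$, a leftmost factor can be replaced according to
\begin{equation}\label{rule}
X_\alpha^2\ \to\ x_\alpha+\tfrac12K_\alpha^2\,,\qquad x_\alpha=-H_\alpha\,.
\end{equation}
Hence $\ev{\Omega_k}=\sum_{\alpha>0}x_\alpha(\alpha\cdot P)^k$.

The square $\Omega_4^2$ needs more care, because $K_\gamma^2$ must be commuted through the second factor. One has
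\begin{equation}
\tfrac12({\rm ad}K_\gamma)^2X_\gamma^2=2H_\gamma^2-4X_\gamma^2\,,\qquad
\tfrac12({\rm ad}K_\gamma)^2X_\alpha^2=X_{\alpha'}^2-X_\alpha^2\quad{\rm for}\ \ \alpha\cdot\gamma=\pm1\,,
\end{equation}
where $\alpha'$ is the reflection of $\alpha$ in $\gamma$. Orthogonal roots do not contribute. Equation (\ref{quad}) allows us to replace $2H_\gamma^2$ by $-120-\sum_{\alpha>0}x_\alpha(\alpha\cdot\gamma)^2$. With $a=\alpha\cdot P$ we obtain
\begin{equation}
\begin{aligned}
\ev{\Omega_4^2}&=\ev{\Omega_4}^2-120\,I_8-\sum_{\alpha>0}x_\alpha r_\alpha\,,\\
r_\alpha&=8a^8+\sum_{\gamma\cdot\alpha=1}(\gamma\cdot P)^4\Big[(\gamma\cdot P)^4+a^4-(a-\gamma\cdot P)^4\Big]\,.
\end{aligned}
\end{equation}
The last sum runs over 56 roots, with $\gamma\cdot P=\frac a2+m$ and $m$ a weight of the $\mathbf{56}$ of $E_7$. Let $s_k=\sum m^k$. The odd moments vanish, and $s_2=12(Q-\frac{a^2}2)$, $s_4=6(Q-\frac{a^2}2)^2$. The moment $s_8$ cancels in $r_\alpha$. Viewing $\J$ as a vector in $\mathfrak a$, we can eliminate $s_6$ with
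\begin{equation}\label{aJ}
\alpha\cdot\J=\tfrac72a\,s_6+\tfrac{35}8a^3s_4+\tfrac{21}{32}a^5s_2+\tfrac{39}{16}a^7\,.
\end{equation}
This gives $r_\alpha=\frac{16}7a\,(\alpha\cdot\J)-\frac{32}7a^8+36Qa^6-30Q^2a^4$. Using (\ref{quad}) again, now with $U=P$ and $V=\J$, we find that
\begin{equation}\label{W}
\mathcal W=\Omega_4^2-\tfrac{32}7\Omega_8-\tfrac{192}7\nu\J-\tfrac{120}7I_8+36Q\,\Omega_6-30Q^2\Omega_4
\end{equation}
satisfies $\ev{\mathcal W}=\ev{\Omega_4}^2$. We use $\mathcal W$ in place of $\Omega_4^2$ in (\ref{basis}).

For the tree-level term, $\alpha\cdot\lambda=6$ on the 14 roots $y^8\pm y^i$, and $\alpha\cdot\lambda=3$ on the 64 spinor roots containing $+\frac12y^8$. It vanishes on all other positive roots. The average of $(\sum\pm y^i)^8$ over signs of fixed chirality is
\[
105Q^4-420Q^2y_4+140y_4^2+448Qy_6-272y_8+8!\,\Pi\,,
\]
where $\Pi=\pm y^1\cdots y^8$. The root sums are then
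\begin{equation}\label{tree}
\begin{aligned}
\ev{\Omega_4}&=12y_4-72\nu^2Q-36Q^2\,,\\
\ev{\Omega_6}&=-60y_6+(90Q-180\nu^2)y_4+288\nu^6-180\nu^4Q-45Q^3\,,\\
I_8&=-180y_8+105y_4^2+10080\,\Pi+168Qy_6-105Q^2y_4+\tfrac{105}4Q^4\,,\\
\ev{\nu\J}&=7560\,\Pi+252\nu^2y_6+(630\nu^4-315\nu^2Q)y_4\\
&\quad-1080\nu^8+756\nu^6Q-315\nu^4Q^2+\tfrac{315}2\nu^2Q^3\,,\\
\ev{\Omega_8}&=192y_8-105y_4^2-30240\,\Pi-336(\nu^2+Q)y_6-(840\nu^4-315Q^2)y_4\\
&\quad+1440\nu^8-336\nu^6Q-\tfrac{315}4Q^4\,.
\end{aligned}
\end{equation}

For the M-theory term, $\alpha\cdot\lambda=2,4,6$ on the roots $z^i+z^j+z^k$, $-(z^i+z^j+z^9)$ and $z^i-z^9$ respectively, with $i,j,k\le8$. The sums follow by expanding in $s$ the identity
\[
\sum_{i<j<k\le9}e^{s(z^i+z^j+z^k)}=\tfrac16\big(Z_1^3-3Z_1Z_2+2Z_3\big)\,,\qquad Z_l=\sum_{i=1}^9e^{lsz^i}\,,
\]
and its analogue for pairs. They are
\begin{equation}\label{Mth}
\begin{aligned}
\ev{\Omega_4}&=12z_4-72\nu^2Q-36Q^2\,,\\
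I_8&=1080z_8-672z_3z_5-210z_4^2-672Qz_6+280Qz_3^2+210Q^2z_4\,,\\
\ev\J&=720z_7-420z_3z_4-1008\nu z_6+420\nu z_3^2+(1512\nu^2-504Q)z_5\\
&\quad-(1260\nu^3-630\nu Q)z_4+(2520\nu^4-1260\nu^2Q+210Q^2)z_3\\
&\quad+6480\nu^7-3024\nu^5Q+630\nu^3Q^2\,,\\
\ev{\Omega_8}&=-2I_8-\tfrac43\ev{\nu\J}+252z_8-224z_3z_5-336\nu Qz_5\\
&\quad+(280\nu Q^2-560\nu^3Q)z_3+420\nu^4Q^2-1008\nu^6Q\,.
\end{aligned}
\end{equation}

We can now show that the action is unique. Suppose that a combination $a_1I_8+a_2\nu\J+a_3\Omega_8+\dots$ vanishes on the tree-level term and has no $\nu z_7$ on the M-theory term. Only the three operators displayed contribute to the coefficients of $y_8$, $\Pi$ and $\nu z_7$. These give
\begin{equation}
-180a_1+192a_3=0\,,\qquad10080a_1+7560a_2-30240a_3=0\,,\qquad720a_2-960a_3=0\,,
\end{equation}
so $a_1=a_2=a_3=0$. In (\ref{tree}), the coefficient of $y_4^2$ then excludes $\mathcal W$. The terms with $y_6$ exclude $\Omega_6$, those with $y_4$ exclude $\Omega_4$, and the remaining ones exclude the five monomials in $\nu$ and $Q$. Thus the operators (\ref{basis}) are independent and form a basis. The thirteen tree-level coefficients and the absence of $\nu z_7$ determine $\Lop$.

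To write the solution we introduce
\begin{equation}\label{AB}
\A=\tfrac1{12}\Omega_4+4\nu^2Q+\tfrac72Q^2\,,\qquad
\B=-\tfrac1{168}\Big(\Omega_8+2I_8+\tfrac43\nu\J\Big)+\tfrac12\nu^2Q^3-\tfrac3{16}Q^4\,.
\end{equation}
Inserting (\ref{tree}) and (\ref{Mth}) and comparing with (\ref{delta}), we find
\begin{equation}\label{values}
\begin{aligned}
\text{tree level:}&\qquad\ev\A=p_4\,,\qquad\ev\B=p_8-\tfrac58p_4^2\,,\\
\text{M-theory:}&\qquad\ev\A=p_4\,,\qquad\ev\B=-\tfrac32p_8+\tfrac43p_3p_5\,.
\end{aligned}
\end{equation}
Let $[\A^2]$ be the square of $\A$ with $\Omega_4^2$ replaced by $\mathcal W$. Then
\begin{equation}\label{Lsol}
\Lop=3\B-\tfrac18[\A^2]
\end{equation}
has tree-level value $F_1$ and a covariant M-theory value. It is therefore the operator we seek.

The second line of (\ref{values}) is a strong check. A symmetric polynomial of degree eight in the rates of $T^8$ has 22 coefficients, on which covariance imposes 19 conditions. We imposed one of them, and the other 18 hold identically. The three remaining coefficients are predictions,
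\begin{equation}
\ev\Lop=-\tfrac92p_8-\tfrac18p_4^2+4p_3p_5=F_{-1}\,.
\end{equation}
This is the known eleven-dimensional coupling, with the correct normalization and the reversed sign of the $\epsilon\epsilon R^4$ term.

When (\ref{W}) and (\ref{AB}) are substituted in (\ref{Lsol}), the operator $\J$ cancels. The exact cosmological action at this order is
\begin{equation}\label{final}
\boxed{\begin{aligned}
S=\int dt\,\sqrt g\,\bigg\{&\frac1N\Big(Q+2\sigma^2-\frac{\nu^2}2\Big)
+\frac{\alpha'^{\,3}}{9\cdot2^{14}N^7}\Big[\big(\Omega_4+48\nu^2Q\big)^2+16\,\Omega_8\\
&\quad+36Q\,\Omega_6+54Q^2\Omega_4+24I_8+2304\nu^2Q^3+2412Q^4\Big]\E\bigg\}\,.
\end{aligned}}
\end{equation}
Here the square is the ordinary operator square, and (\ref{ops}) defines every term for arbitrary $P\in\mathfrak p$. The operators commute with the left action of $E_{8(8)}$ and $\E$ is automorphic, so invariance under $E_8(\mathbb Z)$ is manifest.

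\section{Type IIB in Ten Dimensions}

As an application we extract the ten-dimensional Type IIB action for a diagonal metric and an arbitrary axio-dilaton $\tau(t)$. Let $\tilde h^1,\dots,\tilde h^9$ be the Einstein frame rates, and define
\begin{equation}
\theta=\sum_a\tilde h^a\,,\qquad b^2=\frac{|\dot\tau|^2}{\tau_2^2}\,,\qquad u_k=\sum_a(\tilde h^a)^k-\theta^k\,.
\end{equation}
At large volume $\E$ contains the term $({\rm vol}\,T^7)^6E_{3/2}(\tau)$, where $E_{3/2}=2\zeta(3)\tau_2^{3/2}+\dots$ is the function of \cite{GG}. We denote the S-duality root by $\beta$ and rotate $P$ into $\mathfrak a$, so that $\beta\cdot P=b$.

The rule (\ref{rule}) still holds for $\alpha\ne\beta$. The Casimir $\frac12H_\beta^2+X_\beta^2-\frac12K_\beta^2$ acts on the far left as $\frac32$, so the rule also holds for $\beta$, with $x_\beta=\frac32-\frac12H_\beta^2$. The derivation of (\ref{W}) used only (\ref{rule}) and (\ref{quad}), and is unchanged. With $\vartheta=\tilde h^1+\dots+\tilde h^7$ we have $\nu=\theta+\vartheta$, and (\ref{ibp}) becomes $bH_\beta\simeq12\theta$. Consequently $\Lop$ acts as multiplication by $3\ev\B-\frac18\ev\A^2$.

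By ten-dimensional covariance this polynomial is symmetric in the nine rates. It is therefore enough to compute it at $Q=0$, where $\tilde h^8=-\vartheta$ and $\tilde h^9=\theta$. There the $u_k$ are the power sums of the traceless vector $(\tilde h^1,\dots,\tilde h^8)$, with $u_2=-b^2/2$, and $\theta,b^2,u_3,\dots,u_8$ remain independent.

At fixed $P$, both $\ev\A$ and $\ev\B$ are at most quadratic in $\theta$. They are even in $b$, because the reflection in $\beta$ permutes the other positive roots. By (\ref{AB}) their $\theta^2$ coefficients are
\[
-6b^2\qquad{\rm and}\qquad\tfrac37b^6-\frac{\beta\cdot\J}{21b}\,.
\]
The second is evaluated with (\ref{aJ}). The weights of the $\mathbf{56}$ are $\pm(\tilde h^i+\tilde h^j)$ with $i<j\le8$, so $s_6=-48u_6-15b^2u_4+20u_3^2$. The other two coefficients follow from evenness in $b$ and the tree-level values (\ref{values}). These apply at $b=4\theta$, with string frame rates $h^a=\tilde h^a-\theta$. We find
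\begin{equation}
\begin{aligned}
\ev\A&=u_4-4\theta u_3-6\theta^2b^2+\tfrac7{32}b^4\,,\\
\ev\B&=u_8-\tfrac58u_4^2+\tfrac5{12}b^2(3u_6-u_3^2)+\tfrac5{16}b^4u_4-\tfrac{31}{1024}b^8\\
&\quad+\theta\Big(5u_3u_4-8u_7-\tfrac72b^2u_5-b^4u_3\Big)+\theta^2\Big(8u_6-\tfrac{10}3u_3^2+\tfrac52b^2u_4+\tfrac3{16}b^6\Big)\,.
\end{aligned}
\end{equation}
With $\tilde g$ and $\tilde N$ the ten-dimensional spatial metric and lapse in Einstein frame, the correction to the action is
\begin{equation}\label{IIB}
\Delta S_{\rm IIB}=-\frac{\alpha'^{\,3}}{2^7}\int dt\,\frac{\sqrt{\tilde g}}{\tilde N^7}\;E_{3/2}(\tau)\,\Big(3\ev\B-\tfrac18\ev\A^2\Big)\,.
\end{equation}
It contains up to eight derivatives of $\tau$ and all D-instanton corrections. The terms with up to five fields were studied in \cite{LMSS}, and the full dependence on $\tau$ should be implicit in \cite{HILW} once modular invariance is imposed.

\section{Discussion}

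We have extended the cosmological action at order $\alpha'^{\,3}$ from the tree-level NS-NS sector to the full moduli space of Type II string theory on $T^7$. The two coefficients computed in \cite{CHM} determine the couplings of all 128 scalars at any value of the string coupling. They also determine the eleven-dimensional $R^4$ term on Kasner backgrounds, in agreement with its known form. We have not compared (\ref{final}) term by term with \cite{HILW,11d}, and it gives a compact test of those actions on backgrounds with time-dependent form fields.

The tree-level input cannot be dropped. By (\ref{values}), any combination $c_1p_8+c_2p_4^2$ has a U-duality invariant completion with a covariant eleven-dimensional limit, namely $c_1\B+(c_2+\frac58c_1)[\A^2]$. In the basis (\ref{basis}) its coefficient of $\nu\J$ is $-\frac4{63}(2c_1+3c_2)$. This vanishes precisely for the ratio realized in string theory. It would be interesting to derive the cancellation from supersymmetry.

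Our result is limited to fields that are scalars or metric components in three dimensions. A U-duality invariant treatment of all nine spatial directions would involve $E_9$ and $E_{10}$. At order $\alpha'^{\,5}$ the coefficient function obeys weaker differential equations \cite{BV}, so more couplings are allowed and the classification must be redone.

\end{document}
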